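\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dist}{\operatorname{dist}}
\title[Inner functions with a prescribed spectrum]{Sharp bounds for the derivatives of inner functions with a prescribed spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that a two-sided real sequence with gaps $\Delta_n$ is the spectrum of a meromorphic inner function with $|\Theta'|\asymp 1/\Delta_n$ on the $n$-th gap if and only if $\Delta_{n+1}\asymp\Delta_n$. If adjacent gaps have ratio at most $Q$, the best constant in this estimate has the exact order $Q^2/\log Q$. The construction applies to arbitrary two-sided sequences, and to closed sets with accumulation points. It contains Rupam's theorem on bounded derivatives, removes the polynomial loss from an approximation theorem of Bergman, and describes the supports of the Clark measures of one-component inner functions.
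\end{abstract}
\maketitle

\section{Introduction}

A meromorphic inner function (MIF) is a bounded analytic function $\Theta$ on $\mathbb C_+$ that extends meromorphically to $\mathbb C$ and is unimodular on $\R$. Its spectrum is the set $\{x\in\R:\Theta(x)=1\}$. In this paper a \emph{sequence} is an increasing sequence $\{a_n\}_{n\in\mathbb Z}$ with $a_n\to\pm\infty$ as $n\to\pm\infty$. We put $\Delta_n=a_{n+1}-a_n$, and call the sequence separated if $\inf\Delta_n>0$. Every sequence is the spectrum of many MIFs, and we ask how small their derivatives can be made on $\R$. The argument of $\Theta$ increases by $2\pi$ across each gap, so the best estimate one can hope for is
\begin{equation}\label{best}
|\Theta'(x)|\asymp \frac1{\Delta_n},\qquad a_n<x<a_{n+1}.
\end{equation}

Lemma 16 of de Branges' book \cite{DB} asserts that every separated sequence is the spectrum of an MIF with bounded derivative. Baranov showed that this is false; his examples are presented in \cite{R}. Makarov and Poltoratski \cite[Section 6]{MP} treated gaps of power size, including separated sequences with bounded gaps. The main theorem of Rupam \cite{R} gives an MIF with bounded derivative for a separated sequence in each of the following cases:
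\begin{enumerate}
\item[(R1)] $\Delta_{n+1}\asymp\Delta_n$ and $\log|a_n|/\log\log\Delta_n\lesssim\Delta_n\lesssim\log|a_n|$;
\item[(R2)] $\Delta_{n+1}\asymp\Delta_n$ and $\Delta_n\gtrsim\log^2|a_n|$;
\item[(R3)] the sequence consists of clusters of bounded cardinality that tend to $\pm\infty$ at least geometrically.
\end{enumerate}
The other sequences with $\Delta_{n+1}\asymp\Delta_n$ are listed there as open. More recently, Bergman \cite{Berg} considered sequences generated by locally doubling weights, and estimated $|\Theta'|$ up to polynomial factors.

We prove that the condition $\Delta_{n+1}\asymp\Delta_n$ alone is necessary and sufficient for the optimal estimate \eqref{best}. No separation or growth condition is needed. We also find the exact order of the constant, which is $Q^2/\log Q$ when adjacent gaps have ratio at most $Q$. The existence statement is a special case of a theorem about arbitrary sequences, which also covers (R3).

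The papers above choose the Clark measure of $\Theta$, or the set $\{\Theta=-1\}$, by an explicit rule. We instead move the mass of each gap to its two endpoints, in proportions supplied by the Hahn--Banach theorem. This use of duality to produce a measure with bounded Cauchy transform is familiar from analytic capacity \cite{DO}. The main new step is Lemma \ref{key}: on the gaps, the Cauchy transform of a signed measure is monotone up to a summable error. Its proof uses the greedy, or Gale--Shapley stable, matching of points of two colours; see \cite{HPPS}.

\subsection{Preliminaries}
Call a closed set $E\subset\R$ \emph{admissible} if it has Lebesgue measure zero, it is unbounded above and below, and the endpoints of its \emph{gaps} (the components of $\R\setminus E$) are isolated in $E$. We write $\Lambda$ for the set of isolated points of $E$. Sequences are the admissible sets with $E=\Lambda$. Each gap $I$ has two adjacent gaps $I'$ and $I''$, and we put
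\[
\eta_I=\min\{|I'|,|I|,|I''|\},\qquad Q_I=|I|/\eta_I .
\]
Thus $\sup_I Q_I\le Q$ means that any two adjacent gaps have ratio at most $Q$.

Let $c_0\in\R$ and $\kappa\ge0$, and let $w(a)>0$, $a\in\Lambda$, satisfy $\sum w(a)/(1+a^2)<\infty$. Set
\begin{equation}\label{F}
F(z)=c_0+\kappa z+\sum_{a\in\Lambda}w(a)\Big(\frac1{a-z}-\frac a{1+a^2}\Big),
\qquad \Theta=\frac{F-i}{F+i}.
\end{equation}
Then $\Theta$ is inner. It is analytic across the gaps, where $\Theta\ne1$, and at the points of $\Lambda$, where $\Theta=1$. We call such a $\Theta$ an \emph{inner function with spectrum $E$}. For a sequence, Herglotz's theorem shows that these are exactly the MIFs with spectrum $E$. On every gap $F$ increases from $-\infty$ to $+\infty$, and
\begin{equation}\label{der}
F'(x)=\kappa+\sum_{a\in\Lambda}\frac{w(a)}{(a-x)^2},\qquad
|\Theta'(x)|=\frac{2F'(x)}{1+F(x)^2},\qquad |\Theta'(a)|=\frac2{w(a)}.
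\end{equation}
The letters $C$ and $c$ denote positive absolute constants.

\subsection{Applications}
We give three consequences of the results of Section 2. They are proved at the end of the paper. The first concerns the original question of boundedness.

\begin{corollary}\label{bounded}
A separated sequence is the spectrum of an MIF with bounded derivative if $\Delta_{n+1}\asymp\Delta_n$, or if $\sup_{x\in\R}\sum_n(1+|x-a_n|)^{-1}<\infty$.
\end{corollary}

The first condition includes (R1), (R2) and the three open cases with comparable gaps listed in \cite{R}. An example is $\mathbb N\cup\{-2^n\}_{n\ge0}$. The second condition includes (R3). It is also within reach of the method of \cite{R}, and we state it to show that one theorem yields all three cases.

The second application concerns approximation of increasing functions by arguments of MIFs.

\begin{corollary}\label{approx}
Let $\alpha\in C^1(\R)$ satisfy $\alpha'>0$, and suppose that $\alpha'(x)\asymp\alpha'(y)$ whenever $|\alpha(x)-\alpha(y)|\le1$. A sequence $\{a_n\}$ is the spectrum of an MIF with $|\Theta'|\asymp\alpha'$ on $\R$ if and only if $\alpha(a_{n+1})-\alpha(a_n)\asymp1$. In particular, there is an MIF with
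\[
|\arg\Theta-\alpha|<2\pi\quad\text{and}\quad|\Theta'|\asymp\alpha'\quad\text{on }\R.
\]
\end{corollary}

For $\alpha'$ of power size this goes back to \cite{MP}. For general $\alpha$, under additional hypotheses, \cite[Theorem 1]{Berg} gives $|\Theta'(x)|\lesssim(1+|x|)^N\alpha'(x)^N$ for some $N$.

An inner function $\theta$ on the unit disc is \emph{one-component} if $\{|\theta|<\varepsilon\}$ is connected for some $\varepsilon\in(0,1)$. Bessonov \cite{Bes} characterized the Clark measures of these functions. One of his conditions is the boundedness of a discrete Hilbert transform. We show that this condition places no restriction on the support.

\begin{corollary}\label{onecomp}
An infinite closed set $X\subset\T$ is the support of a Clark measure of a one-component inner function if and only if $X$ has measure zero, the endpoints of its complementary arcs are isolated in $X$, and adjacent complementary arcs have uniformly comparable lengths.
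\end{corollary}

\section{Main results}

We begin with the general construction. It turns a bounded analytic function into an inner function with a prescribed spectrum.

\begin{theorem}\label{general}
Let $E$ be admissible. Let $G$ be analytic in $\mathbb C_+$ with $|G|\le1$ and $\Im G\ge0$, and let $\rho$ be the boundary function of $\Im G$. Suppose that $0<\int_I\rho\le\eta_I$ for every gap $I=(a,b)$, and put
\[
\gamma_I=\frac{\eta_I}{|I|}\min\Big\{\int_I\frac{(x-a)\rho(x)}{b-x+\eta_I}\,dx,\ \int_I\frac{(b-x)\rho(x)}{x-a+\eta_I}\,dx\Big\}.
\]
Then there is an inner function $\Theta$ with spectrum $E$ such that, on every gap $I$,
\[
c\,\frac{\gamma_I}{|I|^2}\le|\Theta'|\le\frac C{\gamma_I}.
\]
\end{theorem}

A constant $G$ gives our main theorem.

\begin{theorem}\label{main}
Let $Q\ge2$, and let $E$ be an admissible set with $Q_I\le Q$ for all gaps. Then there is an inner function $\Theta$ with spectrum $E$ such that, on every gap $I$,
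\[
c\,\frac{\log Q}{Q^2}\le |I|\,|\Theta'|\le C\,\frac{Q^2}{\log Q}.
\]
\end{theorem}

Another choice of $G$ gives an estimate with no hypothesis on the gaps. For a gap $I$ of a sequence let $R_I=\sup_{x\in I}|x|$, and let $Q_I^*$ be the largest $Q_J$ among the gaps $J$ that meet $(-2R_I,2R_I)$.

\begin{theorem}\label{all}
Every sequence is the spectrum of an MIF $\Theta$ such that, on every gap $I$,
\[
c\,\frac{\log 2Q_I}{Q_IQ_I^*}\le |I|\,|\Theta'|\le C\,\frac{Q_IQ_I^*}{\log 2Q_I}.
\]
\end{theorem}

We turn to the converse results. They concern the upper estimate
\begin{equation}\label{K}
|I|\,|\Theta'(x)|\le K\qquad\text{for every gap $I$ and every }x\in I.
\end{equation}
First, comparability of adjacent gaps is necessary for it.

\begin{proposition}\label{nec}
If an inner function with admissible spectrum satisfies \eqref{K}, then $Q_I\le K^2/4$ for all gaps.
\end{proposition}

Second, the upper bound in Theorem \ref{main} cannot be improved, even for periodic sequences.

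\begin{proposition}\label{sharp}
For every $Q\ge2$ there is a periodic sequence with $Q_I\le Q$ for all gaps, such that an MIF with this spectrum can satisfy \eqref{K} only if $K\ge cQ^2/\log Q$.
\end{proposition}

Thus Theorems \ref{main} and \ref{all} are sharp as uniform upper bounds. We do not claim that they give the smallest derivative for each individual sequence.

\section{Proofs and details}

Until the proofs of the corollaries, the constants implied by $\lesssim$ and $\asymp$ are absolute.

We start with a standard weak type estimate. A version for the Beurling transform is used in \cite[Section 3.3]{MP}.

\begin{lemma}\label{weak}
Let $\nu$ be a finite positive measure on $\R$ and let $\lambda>0$. Let $\mathcal J$ be a family of disjoint bounded intervals such that
\[
\int\frac{d\nu(t)}{(\dist(t,J)+|J|)^2}\ge\lambda,\qquad J\in\mathcal J.
\]
Then $\lambda\sum_{J\in\mathcal J}|J|^2\le C\nu(\R)$.
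\end{lemma}

\begin{proof}
We may assume that $\mathcal J$ is finite. Put $J^k=\{t:\dist(t,J)\le2^k|J|\}$. The hypothesis gives $\lambda|J|^2\le4\sum_{k\ge0}4^{-k}\nu(J^k)$. Hence to each $J$ we can assign a $k$ with $\nu(J^k)\ge c2^{3k/2}\lambda|J|^2$.

Fix $k$ and consider the intervals assigned to it. Selecting them in order of decreasing length, as in Vitali's lemma, we obtain intervals $J_s$ with the $J_s^k$ disjoint, such that every $J$ in this class satisfies $|J|\le|J_s|$ and $J\subset3J_s^k$ for some $s$. Since the intervals $J$ are disjoint, the sum over the class satisfies
\[
\lambda\sum|J|^2\le9\cdot2^k\lambda\sum_s|J_s|^2\le C2^{-k/2}\nu(\R).
\]
Now sum over $k$.
\end{proof}

Fix an admissible set $E$. If $I$ is a gap and $t\in\Lambda\setminus\partial I$, then $d=\dist(t,I)\ge\eta_I$. Since also $\eta_I\le|I|$, we have
\begin{equation}\label{one}
\eta_I\int_I\frac{dx}{(t-x)^2}=\frac{\eta_I|I|}{d(d+|I|)}\le\min\Big\{1,\frac{2|I|^2}{(d+|I|)^2}\Big\}.
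\end{equation}
Let $\mathcal M_I$ be the class of functions $\varphi\in C^1(\overline I)$ such that $h'/2\le\varphi'\le h'$ on $I$ for some finite sum
\begin{equation}\label{h}
h(x)=\sum_{t\in\Lambda\setminus\partial I}\frac{p_t}{t-x},\qquad p_t\ge0.
\end{equation}

\begin{lemma}\label{key}
Let $\beta:\Lambda\to\R$ be finitely supported with $\sum\beta(t)=0$, and write $\|\beta\|=\sum|\beta(t)|$. For each gap $I$ put
\[
f_I(x)=\sum_{t\notin\partial I}\frac{\beta(t)}{t-x}.
\]
Then there are signs $\sigma_I=\pm1$ and functions $\varphi_I\in\mathcal M_I$ such that
\[
\sum_I\eta_I\int_I|\sigma_If_I'-\varphi_I'|\,dx\le C\|\beta\|.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: matching.} Assume $\beta\ne0$. Choose points $p,q$ with $\beta(p)>0>\beta(q)$ and $|p-q|$ minimal, and let $m=\min\{\beta(p),-\beta(q)\}$. Record a positive \emph{charge} at $p$ and a negative charge at $q$, both of mass $m$ and of \emph{reach} $|p-q|$. Subtract $m$ from $\beta(p)$, add $m$ to $\beta(q)$, and repeat until nothing is left.

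We obtain finitely many charges $j$, grouped in pairs, with positions $t_j$, masses $m_j$ and reaches $\ell_j$. Their signed masses add up to $\beta$, and $\sum m_j=\|\beta\|$. Two charges of opposite signs were both available when the earlier one was recorded. Therefore
\begin{equation}\label{stable}
|t_i-t_j|\ge\min\{\ell_i,\ell_j\}\qquad\text{if $i$ and $j$ have opposite signs.}
\end{equation}

For a gap $I$ write $d_j=\dist(t_j,I)$ and $r_j=d_j+|I|$, so that $d_j\le|t_j-x|\le r_j$ on $I$. Call $j$ \emph{active} for $I$ if $t_j\notin\partial I$ and $\ell_j>4r_j$, and \emph{passive} otherwise. Then
\[
f_I'=P_I^+-P_I^-+N_I,
\]
where $P_I^\pm$ is the sum of $m_j(t_j-x)^{-2}$ over the active charges of sign $\pm$, and $N_I$ is the corresponding signed sum over the passive charges with $t_j\notin\partial I$. Define
\[
\psi_j(r)=\frac{m_j}{r^2}\min\Big\{1,\frac{\ell_j}r\Big\},\qquad
T_I=\sum_j\psi_j(r_j),\qquad
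\lambda_i=\sum_j\psi_j(|t_i-t_j|+\ell_i).
\]
The functions $\psi_j$ are decreasing, and $\psi_j(r_j)=m_j/r_j^2$ for active $j$. The number $\lambda_i$ does not depend on $I$. Let $T_I^0$ be the part of $T_I$ coming from the passive charges.

\textbf{Step 2: passive charges.} We claim that
\begin{equation}\label{passive}
\sum_I\eta_I\int_I|N_I|+\sum_I|I|^2T_I^0\le C\|\beta\|.
\end{equation}
It suffices to show that one pair, with positions $p,q$, mass $m$ and reach $\ell$, contributes at most $Cm$. Let $D(x)$ be the distance from $x$ to the segment joining $p$ and $q$. The set $U=\{D<\ell\}$ is an interval of length $3\ell$.

If $I$ does not meet $U$, both charges are passive. On $I$ we have $\eta_I\le D$ and $|(p-x)^{-2}-(q-x)^{-2}|\le2\ell D^{-3}$. For either charge we also have $|I|^2r_j^{-3}\le\int_ID^{-2}$. So these gaps contribute at most $Cm\ell\int_{\R\setminus U}D^{-2}\le Cm$.

If $I$ meets $U$, then by \eqref{one} a passive charge of the pair contributes at most $3m|I|^2/r_j^2\le3m$. At most six such gaps fail to lie in $U$ or have $p$ or $q$ as an endpoint. For the others, a passive charge has $r_j\ge\ell/4$, and $\sum|I|^2\le9\ell^2$. This proves \eqref{passive}.

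\textbf{Step 3: reduction to the active charges.} Put
\[
e_I=\eta_I\min\Big\{\int_I\big(P_I^--\tfrac12P_I^+\big)_+,\ \int_I\big(P_I^+-\tfrac12P_I^-\big)_+\Big\}.
\]
If the first integral is the smaller one, take $\sigma_I=1$ and $\varphi_I'=\max\{P_I^+-P_I^-,\frac12P_I^+\}$. Otherwise interchange the signs. Then $\varphi_I\in\mathcal M_I$, and
\[
\eta_I\int_I|\sigma_If_I'-\varphi_I'|\le e_I+\eta_I\int_I|N_I|.
\]
It remains to prove that $\sum e_I\le C\|\beta\|$.

Let $i,j$ be active charges of opposite signs with $r_i\le r_j$. Then $|t_i-t_j|\le2r_j<\ell_j$, so \eqref{stable} forces $\ell_i\le2r_j$. Since $\ell_i>4r_i\ge4|I|$, we obtain
\begin{equation}\label{layers}
\ell_i\le2r_j\qquad\text{and}\qquad d_j\ge r_j/2.
\end{equation}
Taking for $i$ an active charge with the least $r_i$, we see that one of $P_I^\pm$ is at most $4T_I$ throughout $I$. Hence
\begin{equation}\label{crude}
e_I\le4|I|^2T_I.
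\end{equation}
By \eqref{passive}, this disposes of the gaps with $T_I^0\ge T_I/2$.

\textbf{Step 4: the remaining gaps.} Let $I$ be a gap with $e_I>0$ and $T_I^0<T_I/2$. Write $T=T_I$ and $\varepsilon=1/40$. Among the active charges $k$ with
\[
\sum_{j\text{ active},\ r_j\ge r_k}\frac{m_j}{r_j^2}\ge\varepsilon T,
\]
choose one with the largest $r_k$, and put $r=r_k$. By symmetry we may assume that it is positive. Call a negative active charge $j$ \emph{outer} if $r_j>r$, and \emph{inner} if $r_j\le r$.

By the choice of $r$, the sum of $m_j/r_j^2$ over the outer charges is less than $\varepsilon T$. By \eqref{layers}, they contribute at most $4\varepsilon T$ to $P_I^-$.

Every inner charge $i$ satisfies
\begin{equation}\label{level}
\varepsilon T/16\le\lambda_i\le T.
\end{equation}
The upper bound holds because $r_j\le|t_i-t_j|+r_i\le|t_i-t_j|+\ell_i$ for all $j$. For the lower bound, \eqref{layers} gives $\ell_i\le2r$. So every active $j$ with $r_j\ge r$ has $|t_i-t_j|+\ell_i\le4r_j<\ell_j$, and contributes at least $m_j/(16r_j^2)$ to $\lambda_i$.

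Define $s$ by $e_I=4s^2T$. By \eqref{crude}, $0<s\le|I|$. We claim that
\begin{equation}\label{inner}
\sum_{i\text{ inner}}\frac{m_i}{(d_i+s)^2}>\varepsilon T.
\end{equation}
Suppose not. Then the negative active charges contribute at most $2\varepsilon T$ to $T$, so $P_I^+\ge(\frac12-2\varepsilon)T=18\varepsilon T$ on $I$. The inner charges with $d_i>s$ contribute at most $4\varepsilon T$ to $P_I^-$. Together with the outer charges, they therefore contribute less than $\frac12P_I^+$. The inner charges with $d_i\le s$ have total mass at most $4s^2\varepsilon T=\varepsilon e_I$. By \eqref{one} it follows that $e_I\le\varepsilon e_I$, a contradiction.

By \eqref{inner}, one of the two subintervals of length $s$ at the ends of $I$, say $J_I$, satisfies
\[
\sum_{i\text{ inner}}\frac{m_i}{(\dist(t_i,J_I)+|J_I|)^2}\ge\frac{\varepsilon T_I}2.
\]
For $n\in\mathbb Z$, let $\nu_n=\sum m_i\delta_{t_i}$, summed over all charges with $\varepsilon2^{n-4}\le\lambda_i<2^{n+1}$. By \eqref{level}, $\nu_n$ includes the inner charges of every gap of this step with $2^n\le T_I<2^{n+1}$. Summing over these gaps and using Lemma \ref{weak}, we get
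\[
\sum e_I\le2^{n+3}\sum|J_I|^2\le C\nu_n(\R).
\]
Each charge belongs to a bounded number of the measures $\nu_n$. Summation over $n$ completes the proof.
\end{proof}

We can now choose the weights. For $F$ as in \eqref{F} with $\kappa=0$, and $t\in\Lambda$, let
\[
H(t)=\lim_{x\to t}\Big(F(x)-\frac{w(t)}{t-x}\Big)
=c_0+\sum_{a\in\Lambda}w(a)\Big(\frac{\mathbf 1_{a\ne t}}{a-t}-\frac a{1+a^2}\Big).
\]

\begin{lemma}\label{weights}
Under the hypotheses of Theorem \ref{general}, one can choose $c_0$ and $w$ so that $|H|\le C$ on $\Lambda$, and $\gamma_I/2\le w(a)\le2|I|$ whenever $a$ is an endpoint of a gap $I$.
\end{lemma}

\begin{proof}
Put $M_I=\int_I\rho$, so that $0<\gamma_I\le M_I\le\eta_I$. Consider the compact convex set
\[
\mathcal U=\prod_I\,[\gamma_I/2,\ M_I-\gamma_I/2].
\]
Given $u\in\mathcal U$, let each gap $I$ give mass $u_I$ to its right endpoint and mass $M_I-u_I$ to its left endpoint. Let $w_u(a)$ be the total mass received by $a$. If $y_a$ is the length of the shorter gap at $a$, then $w_u(a)\le2y_a$. So $w_u$ satisfies the required inequalities.

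Comparing $y_a/(1+a^2)$ with the integral of $(1+x^2)^{-1}$ over the gap at $a$ on the side of the origin, we see that $\sum y_a/(1+a^2)<\infty$. Let $H_u$ correspond to $w_u$ and $c_0=0$. For fixed $t\in\Lambda$, the series for $H_u(t)$ converges uniformly in $u$. Thus $H_u(t)$ is a continuous affine function on $\mathcal U$.

We first show that for each $\beta$ as in Lemma \ref{key} there is $u\in\mathcal U$ with
\begin{equation}\label{dual}
\Big|\sum_t\beta(t)H_u(t)\Big|\le C_1\|\beta\|,
\end{equation}
where $C_1$ is absolute. Put $f^*(a)=\sum_{t\ne a}\beta(t)/(t-a)$. Since $\sum\beta(t)=0$, the sum in \eqref{dual} equals $-\sum_aw_u(a)f^*(a)$. For $I=(a,b)$ we have $|f^*(a)-f_I(a)|=|\beta(b)|/|I|$, and similarly at $b$. So, up to sign and an error of at most $2\|\beta\|$, the sum in \eqref{dual} is
\begin{equation}\label{quad}
\sum_{I=(a,b)}\big[(M_I-u_I)f_I(a)+u_If_I(b)\big].
\end{equation}

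Take $\sigma_I$ and $\varphi_I$ from Lemma \ref{key}. For $h(x)=1/(t-x)$ with $t\in\Lambda\setminus\partial I$, and $x\in I$,
\[
\frac{h(x)-h(a)}{h(b)-h(a)}=\frac{x-a}{|I|}\cdot\frac{t-b}{t-x}\ge\frac{x-a}{|I|}\cdot\frac{\eta_I}{b-x+\eta_I}.
\]
The same lower bound holds for every nonzero sum \eqref{h}. It holds with an extra factor $1/2$ for every nonconstant function in $\mathcal M_I$. Hence, if $\varphi_I$ is not constant, the number
\[
u_I=\int_I\frac{\varphi_I(x)-\varphi_I(a)}{\varphi_I(b)-\varphi_I(a)}\,\rho(x)\,dx
\]
is at least $\gamma_I/2$. By symmetry, so is $M_I-u_I$. If $\varphi_I$ is constant, take $u_I=M_I/2$. Then $u\in\mathcal U$, and
\[
(M_I-u_I)\varphi_I(a)+u_I\varphi_I(b)=\int_I\varphi_I\rho .
\]
The term of \eqref{quad} for $I$ therefore differs from $\int_If_I\rho$ by at most $M_I$ times the oscillation of $\sigma_If_I-\varphi_I$ on $I$. By Lemma \ref{key}, the sum \eqref{quad} differs by at most $C\|\beta\|$ from
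\[
\sum_I\int_If_I\rho=\sum_t\beta(t)L(t),\qquad
L(t)=\int_\R\Big(\frac{\mathbf 1_{x\notin V_t}}{t-x}+\frac x{1+x^2}\Big)\rho(x)\,dx.
\]
Here $V_t$ is the union of the two gaps at $t$, and we used that $E$ has measure zero and $\sum\beta(t)=0$.

Write $y=y_t$. By the Herglotz representation of $G$, there is a real number $A$, independent of $t$, such that
\[
L(t)+\pi\Re G(t+iy)-A=\int_\R\Big(\frac{\mathbf 1_{x\notin V_t}}{t-x}-\frac{t-x}{(t-x)^2+y^2}\Big)\rho(x)\,dx.
\]
The integral over $V_t$ has modulus at most $(2y)^{-1}\int_{V_t}\rho\le1$. The rest has modulus at most $\int_{|x-t|\ge y}y^2|x-t|^{-3}dx=1$. Thus $|L(t)-A|\le\pi+2$, and \eqref{dual} follows.

Now let $S\subset\Lambda$ be finite. The compact convex set $\{H_u|_S:u\in\mathcal U\}\subset\R^S$ meets the closed convex set of vectors within $\ell^\infty$-distance $C_1$ of a constant vector. Otherwise a strictly separating functional $\beta$ would satisfy $\sum\beta(t)=0$ and $\sum\beta(t)H_u(t)>C_1\|\beta\|$ for all $u$, contrary to \eqref{dual}. So the closed sets
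\[
\{u\in\mathcal U:\ |H_u(t)-H_u(t')|\le2C_1\text{ for all }t,t'\in S\}
\]
have the finite intersection property. Take $u$ in their intersection, and put $w=w_u$ and $c_0=-H_u(t_0)$ for some $t_0\in\Lambda$.
\end{proof}

The passage from a bounded discrete Hilbert transform to a bound for $\Theta'$ appears in Baranov's Lemma 5.2 in \cite{Bar}, as used in \cite{R}, and in \cite{Bes}. We need it with absolute constants.

\begin{proof}[Proof of Theorem \ref{general}]
Define $F$ and $\Theta$ by \eqref{F}, with $\kappa=0$ and the data of Lemma \ref{weights}. On a gap $I=(a,b)$ write
\[
F(x)=\frac{w(a)}{a-x}+\frac{w(b)}{b-x}+R(x).
\]
The function $R$ is increasing on $\overline I$, with $R(a)=H(a)-w(b)/|I|$ and $R(b)=H(b)+w(a)/|I|$. Hence $|R|\le C$ on $\overline I$. Let $x\in I$ and $s=\dist(x,\partial I)$. We apply the inequality
\[
\frac1{(d+s)^2}\le\frac1s\cdot\frac{|I|}{d(d+|I|)}
\]
to each pole of $R$, with $d$ its distance to $I$. This gives $R'(x)\le(R(b)-R(a))/s\le C/s$.

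Let $w$ be the weight at the endpoint nearer to $x$. The other endpoint contributes at most $4$ to $|F(x)|$ and at most $4/s$ to $F'(x)$. Therefore
\[
1+F(x)^2\asymp1+\frac{w^2}{s^2},\qquad \frac w{s^2}\le F'(x)\le\frac w{s^2}+\frac Cs .
\]
By \eqref{der}, and since $w\le2|I|$,
\[
\frac w{|I|^2}\lesssim\frac w{s^2+w^2}\lesssim|\Theta'(x)|\lesssim\frac{s+w}{s^2+w^2}\lesssim\frac1w .
\]
Finally, $w\ge\gamma_I/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Integrating over one half of $I$ in the definition of $\gamma_I$, we get
\begin{equation}\label{gamma}
\gamma_I\ge|I|\,\frac{\log(1+Q_I/2)}{2Q_I}\,\inf_I\rho.
\end{equation}
Take $G=i/Q$. Then $\int_I\rho=|I|/Q\le\eta_I$. The function $x^{-1}\log(1+x/2)$ is decreasing, so $\gamma_I\ge c|I|Q^{-2}\log Q$. Now apply Theorem \ref{general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $\chi(x)$ be the length of the set $\{s\in[1,2]:s|x|\le1\}$. This function is Lipschitz, equals $1$ on $[-\frac12,\frac12]$, and vanishes outside $[-1,1]$. Hence there is an absolute constant $C_0\ge1$ such that
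\begin{equation}\label{g}
g(z)=\frac1\pi\int\frac{\chi(t)\,dt}{t-z}\quad\text{satisfies}\quad|g(z)|\le\frac{C_0}{1+|z|},\qquad z\in\mathbb C_+.
\end{equation}
Moreover, $\Im g=\chi$ on $\R$.

For $r>0$ let $\rho_0(r)$ be the least value of $1/Q_J$ among the gaps $J$ that meet $(-r,r)$. This is a nonincreasing step function. We can write $\rho_0(r)=b_0+\sum_{k\ge1}b_k\mathbf 1_{r\le r_k}$, with $r_k>0$, $b_k\ge0$ and $\sum_{k\ge0}b_k\le1$. Put
\[
G(z)=\frac1{C_0}\Big(ib_0+\sum_{k\ge1}b_k\,g(z/r_k)\Big).
\]
Then $|G|\le1$, and $C_0\rho(x)=\int_1^2\rho_0(s|x|)\,ds$ for $x\ne0$. On a gap $I$ this lies between $1/Q_I^*$ and $1/Q_I$. Theorem \ref{general} and \eqref{gamma} give the result.
\end{proof}

We come to the converse statements. Suppose that $\Theta$ satisfies \eqref{K}. Let $\xi$ be the zero of $F$ in a gap $I$, and let $a$ be an endpoint of $I$. By \eqref{der}, and since $w(a)\le|I|^2F'(\xi)$,
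\begin{equation}\label{apriori}
F'(\xi)\le\frac K{2|I|},\qquad \frac{2|I|}K\le w(a)\le\frac{K|I|}2.
\end{equation}
If $x$ lies between $\xi$ and the midpoint $x_I$ of $I$, then $|t-\xi|\le2|t-x|$ for all $t\notin I$. So $F'(x)\le4F'(\xi)$, and integration gives
\begin{equation}\label{mid}
|F(x_I)|\le K.
\end{equation}

\begin{proof}[Proof of Proposition \ref{nec}]
Apply the lower bound for $w(a)$ in \eqref{apriori} to one gap at $a$, and the upper bound to the other.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Suppose that every periodic sequence with $Q_I\le Q$ is the spectrum of an MIF satisfying \eqref{K}, with the same $K$. It suffices to show that $K\ge cQ^2/\log Q$. Since $K\ge2\pi$, we may assume that $Q$ is large. Choose an integer $p$ such that $q=2^p$ satisfies $16q\le Q<32q$.

Call a finite set $B$ with at least two points a \emph{block} if its adjacent bounded gaps have ratio at most $Q$, and the first and last of these gaps have length at least $\frac18\operatorname{diam}B$. Consider all MIFs that satisfy \eqref{K} and whose spectrum is a sequence containing $B$ as a set of consecutive points. Such MIFs exist, because $B$ can be repeated periodically. For each of them put $\mu=\sum w(a)\delta_a$, and let $h(B)$ be the supremum of $\mu(B)/\operatorname{diam}B$. This number is invariant under increasing affine maps, and \eqref{apriori} gives
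\[
\frac1{4K}\le h(B)\le K.
\]
From any block $B$ we shall construct a block $B'$ with
\begin{equation}\label{contract}
h(B')\le5\Big(\frac{2p+10}q+\frac{2Kp}{q(q-1)}\Big)h(B).
\end{equation}
Since $h$ is bounded below and the construction can be iterated, the factor in \eqref{contract} must be at least $1$. For large $q$ this gives $K\ge q(q-1)/(20p)$, as required.

\textbf{Construction.} Put $\tau=h(B)/q$, and choose an integer $n\ge1$ with
\begin{equation}\label{n}
K\Big(1+\frac{q-1}{2K}\Big)^{-n}\le\tau.
\end{equation}
For $0\le j\le n$ let $x_j=q^{-j}$. For $0\le i\le np$ let $B_i$ be the increasing affine copy of $B$ with endpoints $-2^{-i}(1+1/q)$ and $-2^{-i}$. Set
\[
Z=\{x_0,\dots,x_n\}\cup\bigcup_iB_i,\qquad B'=Z\cup(-4-Z).
\]
The two gaps next to $B_i$ have lengths in $[2^{-i-2},2^{-i+1}]$, and the end gaps of $B_i$ have lengths in $[2^{-i}/(8q),2^{-i}/q]$. The ratios of the gaps adjacent at $x_1,\dots,x_n$ are at most $q$. The diameter of $B'$ is $6$, and its end gaps have length $1-1/q\ge3/4$. So $B'$ is a block.

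\textbf{Estimate.} Take any MIF from the definition of $h(B')$. Then $\mu(B_i)\le\tau2^{-i}$. Write
\[
F(x)=F_0(x)+\int_Z\frac{d\mu(t)}{t-x},
\]
so that $F_0$ is increasing on $[-2,1]$. For $0\le j\le n$ put
\[
S_j=F_0(0)+\sum_{k=0}^n\frac{w(x_k)}{\max\{x_k,x_j\}}+\sum_{i\le jp}\int_{B_i}\frac{d\mu(t)}t,
\qquad v_j=\frac1{x_j}\sum_{k>j}w(x_k).
\]
The origin is the midpoint of a gap, so $S_n=F(0)\le K$ by \eqref{mid}. For $j<n$ we have
\begin{equation}\label{up}
S_{j+1}-S_j\ge(q-1)v_j-p\tau.
\end{equation}

Let $\xi$ be the zero of $F$ in $(x_{j+1},x_j)$. The function $F_0$, the terms of $F$ due to $x_k$ with $k\le j$, and the terms due to $B_i$ with $i\le jp$ are all at least as large at $\xi$ as at $0$. Also,
\[
\sum_{i>jp}\int_{B_i}\frac{d\mu(t)}{\xi-t}\le\sum_{i>jp}\frac{\tau2^{-i}}{\max\{2^{-i},x_{j+1}\}}\le(p+1)\tau.
\]
The equation $F(\xi)=0$, the Cauchy--Schwarz inequality and \eqref{apriori} now give
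\[
S_j-v_j-(p+1)\tau\le\sum_{k>j}\frac{w(x_k)}{\xi-x_k}\le\sqrt{x_jv_jF'(\xi)}\le\sqrt{Kv_j}.
\]
By \eqref{apriori} we also have $w(x_{j+1})\ge x_j/K$, so $Kv_j\ge1$. It follows that $S_j\le2Kv_j+2p\tau$. Together with \eqref{up}, this yields
\[
S_{j+1}-S^*\ge\Big(1+\frac{q-1}{2K}\Big)(S_j-S^*),\qquad S^*=2p\tau+\frac{2Kp\tau}{q-1}.
\]
Since $S_n\le K$, the choice \eqref{n} gives $S_0\le S^*+\tau$.

The point $-3/2$ is at distance at least $1/4$ from every $B_i$, and at least $1$ from every $x_k$. Hence
\[
F(-3/2)\le F_0(0)+\sum_kw(x_k)+4\sum_i\mu(B_i)\le S_0+9\tau\le S^*+10\tau.
\]
The block $B'$ is symmetric about $-2$, so the same argument applies to $-F(-4-z)$. It gives $F(-5/2)\ge-(S^*+10\tau)$. The interval $[-5/2,-3/2]$ lies in a gap, and $F'\ge(2/7)^2\mu(B')$ on it. Thus $\mu(B')\le25(S^*+10\tau)$. Dividing by $\operatorname{diam}B'=6$, we obtain \eqref{contract}.
\end{proof}

It remains to deduce the applications. From here on, implied constants may depend on the data.

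\begin{proof}[Proof of Corollary \ref{bounded}]
The first case follows from Theorem \ref{main}. In the second case let $\varepsilon=\frac12\inf\Delta_n$, and put $G(z)=b\sum_ng((z-a_n)/\varepsilon)$, with $g$ as in \eqref{g}. For small $b\in(0,1]$ we have $|G|\le1$. Moreover, $\int_I\rho\le2b\varepsilon\le\eta_I$, and $\rho=b$ within distance $\varepsilon/2$ of each $a_n$. Hence $\gamma_I\ge b\varepsilon/8$, and Theorem \ref{general} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{approx}]
Necessity follows by integrating $|\Theta'|$ over a gap. Conversely, let $\alpha(a_{n+1})-\alpha(a_n)\asymp1$. Applying the hypothesis on $\alpha$ a bounded number of times, we get $\alpha'\asymp1/\Delta_n$ on $[a_n,a_{n+1}]$. In particular $\Delta_{n+1}\asymp\Delta_n$, and Theorem \ref{main} gives the required MIF.

If $\alpha$ were bounded on a half-line, the hypothesis would make $\alpha'$ bounded below there, which is impossible. So $\alpha^{-1}(2\pi\mathbb Z)$ is a sequence. For the corresponding MIF, a branch of $\arg\Theta$ agrees with $\alpha$ on this sequence. Both functions are increasing, and the last assertion follows.
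\end{proof}

\begin{proof}[Proof of Corollary \ref{onecomp}]
By \cite[Theorem 1]{Bes}, a finite positive measure $\nu$ on $\T$ is a Clark measure of a one-component inner function if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] The measure $\nu$ is discrete with isolated atoms, and its support has measure zero. Each atom $\xi$ has two neighbouring atoms $\xi_\pm$. Each arc complementary to the set of accumulation points of the support contains atoms.
\item[(b)] $\nu\{\xi\}\asymp|\xi-\xi_\pm|$ for all atoms $\xi$.
\item[(c)] $\int_{\T\setminus\{\zeta\}}(1-\bar\xi\zeta)^{-1}d\nu(\xi)$ is bounded as $\zeta$ runs over the atoms.
\end{enumerate}
Necessity follows from (a) and (b).

For sufficiency, rotate $X$ so that $1$ is an accumulation point. It is not an endpoint of a complementary arc, so $X$ accumulates there from both sides. The preimage $E\subset\R$ of $X\setminus\{1\}$ under $\omega(z)=(z-i)/(z+i)$ is therefore admissible. Every complementary arc is separated from $1$ by its two neighbours, so its distance to $1$ is at least a fixed multiple of its length. Hence $|(\omega^{-1})'|$ varies by a bounded factor on each closed complementary arc, and adjacent gaps of $E$ have ratio at most some $Q\ge2$.

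Take the weights of Lemma \ref{weights} with $G=i/Q$, and put $\nu\{\omega(a)\}=w(a)/(1+a^2)$. The support of $\nu$ is $X$, and (a) holds. By \eqref{gamma}, $w(a)$ is comparable to both gaps at $a$, which gives (b). For $\xi=\omega(a)$ and $\zeta=\omega(t)$ with $a\ne t$,
\[
\frac1{a-t}-\frac a{1+a^2}=\frac i{1+a^2}\Big(\frac2{1-\bar\xi\zeta}-1\Big).
\]
So (c) amounts to the boundedness of $H(t)+tw(t)/(1+t^2)$ on $\Lambda$. This holds because $H$ is bounded and $w(t)\le2y_t\lesssim1+|t|$.
\end{proof}

\end{document}
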